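\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsa}{t_{SA}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{Compressed Wildcard Indexing without Suffix Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Lewenstein, Nekrich and Vitter
on compressed indexes for patterns with wildcards, in a stronger form. For
every constant alphabet size $\sigma\ge2$ and every $\eps>0$, a text of length
$n$ can be indexed in $O(n\log^{\eps}n)$ bits so that the $\occ$ occurrences of
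a pattern with $m$ letters and $g$ wildcards are reported in
$O(m+\sigma^g+\occ)$ time. The original theorem requires $\sigma>2$ and
multiplies $\sigma^g$ by $\sqrt{\log\log\log n}$. Our argument also yields
their indexes of $O(n(\log\log n)^2)$ and $O(n)$ bits. The only data
structures that we take as given are compressed suffix arrays and static hash
tables.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A text index stores a string $T$ of length $n$ so that the occurrences of a
query pattern can be listed without scanning $T$. Classical indexes spend
$\Theta(\log n)$ bits on each symbol, whereas compressed indexes~\cite{NM07}
need only a constant number when the alphabet size $\sigma$ is constant. We
study compressed indexes for patterns that contain wildcards, that is, symbols
that match every letter. A pattern with $m$ letters and $g$ wildcards has
$\sigma^g$ \emph{instances}, obtained by replacing its wildcards with letters.
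Searching for each of them separately takes $O((m+g)\sigma^g+\occ)$ time. Our
goal is to spend constant time per instance.

If $g$ is bounded in advance by $k$, the errata trees of Cole, Gottlieb and
Lewenstein~\cite{CGL04} answer queries in $O(m+2^g\log\log n+\occ)$ time with
$O(n\log^kn)$ words. Their space was later reduced in~\cite{LMRT14,KR25}.

For unbounded $g$, Cole et al.\ obtained $O(m+\sigma^g\log\log n+\occ)$ time
with $O(n\log n)$ words, and Bille et al.~\cite{BGVV14} lowered the space to
$O(n)$ words. The factor $\log\log n$ is the cost of an unrooted longest common
prefix (LCP) query in the suffix tree. It was removed in~\cite{BCG16} at the
price of $O(n\log^{\eps}n)$ \emph{words}, with the help of constant-time
weighted ancestor queries~\cite{GLN14}.

Lewenstein, Nekrich and Vitter~\cite{LNV14} achieved $o(n\log n)$ bits; see
Table~\ref{tbl:results}. The proof of their main theorem partitions a
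compressed suffix tree into subtrees at two scales. It equips the small
subtrees with heavy path decompositions and succinct predecessor structures,
and it answers LCP queries in batches using a non-constant number of levels of
wildcard trees.\footnote{In the arXiv version of~\cite{LNV14}, the factor
$\sqrt{\log\log\log n}$ rests on a predecessor search among $N$ keys in
$O(\sqrt{\log N/\log\log n})$ time. The result cited for it~\cite{BF02} gives
$O(\sqrt{\log N/\log\log N})$. Nothing in the present paper depends on that
step.} Their $O(n)$-bit trade-off can also be obtained from the interval merging
structure of Fischer, K\"oppl and Kurpicz~\cite{FKK16}. A merge takes
$O(\log\log n)$ suffix array accesses, so this route does not give the main
theorem.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
Ref. & Space Usage & Query Time\\ \hline
\cite{CGL04} & $O(n\log n)$ words & $O(m+\sigma^g\log\log n+\occ)$\\
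\cite{BGVV14} & $O(n)$ words & $O(m+\sigma^g\log\log n+\occ)$\\
\cite{BCG16} & $O(n\log^{\eps}n)$ words & $O(m+\sigma^g+\occ)$\\ \hline
\cite{LNV14}, $\sigma>2$ & $O(n\log^{\eps}n)$ bits &
  $O(m+\sigma^g\sqrt{\log\log\log n}+\occ)$\\
\cite{LNV14} & $O(n(\log\log n)^2)$ bits & $O((m+\sigma^g+\occ)\log\log n)$\\
\cite{LNV14} & $O(n)$ bits & $O((m+\sigma^g+\occ)\log^{\eps}n)$\\ \hline
New & $O(n\log^{\eps}n)$ bits & $O(m+\sigma^g+\occ)$\\
New & $O(n(\log\log n)^2)$ bits & $O(m+(\sigma^g+\occ)\log\log n)$\\
New & $O(n)$ bits & $O(m+(\sigma^g+\occ)\log^{\eps}n)$\\ \hline
\end{tabular}
\caption{Indexes for an unbounded number of wildcards over a constant alphabet.}
\label{tbl:results}
\end{table}

We prove the last three rows of the table (Theorem~\ref{thm:main}) without
suffix trees, unrooted LCP queries, wildcard trees or recursion. Patterns of
polylogarithmic length are handled by hashing. A longer pattern is cut at its
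middle wildcard. Each half has at most $\sigma^{g/2}$ instances, so we can
afford to locate them by plain binary search. What remains is to combine a left
instance with a right one in constant time. The key observation is that, for
suitable context lengths, very few positions of $T$ hold a letter other than
the majority letter of their context, while at a wildcard all letters but one
are of this rare kind. We can therefore build a wasteful data structure on
these positions alone. When the wildcard is replaced by the majority letter, we
move the cut to the next wildcard. This does not increase the number of left
instances.

Several ingredients are borrowed. Treating short and long patterns separately,
the latter with sampled positions and range reporting, is a known scheme; see
Kociumaka and Radoszewski~\cite{KR25} and the references there. Our structure
for short patterns adapts the weak prefix search of Belazzougui, Boldi, Pagh
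and Vigna~\cite{BBPV10}, which builds on~\cite{ABR01,BBPV09}. Our halving
arguments are the usual count of light edges~\cite{HT84,CGL04}, and their use
for sampling was suggested by the $O(n\log n)$ bound on the sum of irreducible
LCP values~\cite{KMP09}. We have not seen the sampling rule and the moving cut
of Sections~\ref{sec:marked} and~\ref{sec:long} elsewhere.

As in the main theorem of~\cite{LNV14}, the alphabet size is constant, and we
bound the size of the stored index and the query time, but not the construction
time. We do not treat the extensions to large alphabets that are sketched
there. All our queries are deterministic and all bounds are worst-case.

Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:short} deals with short patterns.
Section~\ref{sec:marked} describes the structure on the rare positions, and
Section~\ref{sec:long} applies it to long patterns and completes the proof.

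\section{Preliminaries}
\label{sec:prelim}
We work on a word RAM with $\Theta(\log n)$-bit words. Logarithms are binary,
and $n$ is larger than a suitable constant. The text $T[1..n]$ consists of
letters from $\Sigma$, $|\Sigma|=\sigma\ge2$, followed by a sentinel
$T[n]=\$$ that is smaller than all letters. We write a pattern as
\[
\tP=P_0\,\phi\,P_1\,\phi\cdots\phi\,P_g ,
\]
where $\phi$ is the wildcard and the strings $P_j\in\Sigma^*$ may be empty.
Thus $m=\sum_j|P_j|$ and $|\tP|=m+g$. Distinct instances of $\tP$ occur at
disjoint sets of positions. Throughout the paper
\[
s=\lceil\log n\rceil^4\qquad\text{and}\qquad\lambda=2s^2 .
\]
A pattern is \emph{short} if $|\tP|\le\lambda$ and \emph{long} otherwise.

\runin{Compressed Suffix Arrays.}
Let $SA[i]$ be the starting position of the $i$-th smallest suffix of $T$. For
a string $X$, let $I(X)$ be the interval of all $i$ such that the suffix
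starting at $SA[i]$ begins with $X$. Then $f(X)=|I(X)|$ is the number of
occurrences of $X$; the empty string has $n$ of them. We say that $X$
\emph{occurs} if $f(X)>0$.

\begin{lemma}[\cite{FM05,GV05,Rao02}]
\label{lem:csa}
Let $\sigma$ and $\eps>0$ be constants.
\begin{enumerate}
\item[(i)] With $O(n)$ bits, one can compute $I(X)$ in $O(|X|+1)$ time, and any
entry of $SA$ or $SA^{-1}$ in $O(\log n)$ time.
\item[(ii)] Any entry of $SA$ can be computed in time $\tsa$, where
$\tsa=O(1)$ with $O(n\log^{\eps}n)$ bits, $\tsa=O(\log\log n)$ with
$O(n\log\log n)$ bits, and $\tsa=O(\log^{\eps}n)$ with $O(n)$ bits.
\end{enumerate}
\end{lemma}

Part (i) is the FM-index with one sample per $\log n$ text positions
(see also~\cite{NM07}). Part (ii) is due to Grossi and Vitter and to
Rao.\footnote{Rao states his bounds for binary texts. For constant $\sigma$,
encode the symbols by order-preserving codewords of equal length, and mark the
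suffixes that start at codeword boundaries in a bit vector with constant-time
select.} We always store both structures and count only additional space.
They answer a query with $g=0$ in $O(m+1+\occ\cdot\tsa)$ time, so we assume
$g\ge1$ from now on.

Given $|A|$, $I(A)$ and $I(B)$ for $A,B\in\Sigma^*$, we can compute $I(AB)$ in
$O(\log^2n)$ time~\cite{HHLS06}. Indeed, $SA^{-1}[SA[i]+|A|]$ increases with
$i\in I(A)$, and it lies in $I(B)$ exactly when $i\in I(AB)$. Two binary
searches therefore suffice. We call this operation a \emph{merge}.

\runin{Hash Tables.}
Consider $K$ keys of $O(\log n)$ bits each. A \emph{dictionary}~\cite{FKS84}
stores them with $O(\log n)$-bit values in $O(K\log n)$ bits. In $O(1)$ time it
returns the value of a key or reports that the key is absent. A
\emph{retrieval table} stores only the values, in an array indexed by a minimal
perfect hash function~\cite{HT01}. For $\rho$-bit values it takes
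$O(K\rho+\log n)$ bits and $O(1)$ time, but its answer for an absent key is
arbitrary.

\runin{Range Reporting.}
A simple construction that goes back to~\cite{MNSW98} is enough for us.

\begin{lemma}
\label{lem:range}
A set of $K$ integers from $[1,n]$, each with an $O(\log n)$-bit label, can be
stored in $O(K\log^2n)$ bits so that the labels of the elements in a query
interval are reported in $O(1)$ time plus $O(1)$ time per element.
\end{lemma}
\begin{proof}
Keep the elements in a sorted array. For each of the $O(K\log n)$ dyadic
intervals of length at most $2n$ that meet the set, a dictionary points to its
first and last element. A query $[x,x]$ is one look-up. For a query $[x,y]$
with $x<y$, the highest bit in which $x$ and $y$ differ gives, in $O(1)$ time,
a dyadic interval with $x$ in its left half and $y$ in its right half. Scan
down from the last element of the left half and up from the first element of
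the right half, as long as the elements lie in $[x,y]$.
\end{proof}

\section{Wildcard Queries for Short Patterns}
\label{sec:short}
For a short pattern we build the instances from left to right, one piece at a
time. The basic step is to find an occurrence of the concatenation of two
substrings of $T$. We prepare it with two structures of $O(n)$ bits.

\runin{Fingerprints.}
We use Karp--Rabin fingerprints~\cite{KR87}. Give the symbols distinct nonzero
$c$-bit codes, $c=O(1)$, and read a string as an integer in base $2^c$.
Distinct strings give distinct integers. Let $\cF$ be the set of strings of
length at most $\lambda$ that are concatenations of two, possibly empty,
substrings of $T$. There are $n^{O(1)}$ such strings, and the difference of any
two has at most $c\lambda$ prime factors. Hence some prime $p=n^{O(1)}$ divides
none of these differences. The fingerprint $h(Y)=Y\bmod p$ is then injective
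on $\cF$.

We store the packed text, the values $h(T[1..i])$ for all $i$ divisible by
$\lceil\log n\rceil$, and the powers $2^{cj}\bmod p$ for $j\le\lambda$. The
identity $h(YZ)\equiv h(Y)2^{c|Z|}+h(Z)\pmod p$ gives in $O(1)$ time the
fingerprint of any prefix of $T$, and hence of any substring of length at most
$\lambda$. If $X=AB\in\cF$ is given by occurrences of $A$ and $B$, it also
gives the fingerprint of any prefix of $X$. In particular, we can test in
$O(\tsa)$ time, without error, whether a given $i$ belongs to $I(X)$.

\runin{Heads.}
Let $\tau=\lambda\lceil\log n\rceil$, and call $Y$ \emph{frequent} if
$f(Y)\ge\tau$. Let $\cZ$ consist of the occurring strings $Ya$ of length at
most $\lambda$ with $Y$ frequent and $a\in\Sigma$. Every nonempty prefix of a
string in $\cZ$ is in $\cZ$. At most $n/\tau$ strings of each length are
frequent, so $|\cZ|\le\sigma n/\log n$. A dictionary of $O(n)$ bits maps $h(Z)$
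to $I(Z)$ for all $Z\in\cZ$.

Let $Y\in\Sigma^*$ be an occurring string with $1\le|Y|\le\lambda$. Its
\emph{head} is its longest prefix $Z$ in $\cZ$. The head exists because the
empty string is frequent, and by maximality either $Z=Y$ or $Z$ is not
frequent. In both cases the \emph{offset} $\min I(Y)-\min I(Z)$ lies in
$[0,\tau)$. Thus the length of the head and the offset take $O(\log\log n)$
bits, and together with $Y$ they determine $\min I(Y)$.

\begin{lemma}
\label{lem:concat}
Let $A,B\in\Sigma^*$ be given by their lengths and one occurrence of each, and
let $X=AB$ satisfy $1\le|X|\le\lambda$. We can compute $\min I(X)$, or detect
that $X$ does not occur,
\begin{enumerate}
\item[(a)] in $O(d+\tsa)$ time with $O(ndb\log\log n)$ additional bits, where
$b\in[2,\lambda]$ is any integer fixed in advance and $d$ is the least integer
with $b^d>\lambda$; or
\item[(b)] in $O((\tsa+\log\log n)\log\log n)$ time with $O(n)$ additional bits.
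\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a nonempty string $Y$, let $Y^-$ be the prefix whose length is obtained
from $|Y|$ by setting the lowest nonzero base-$b$ digit to zero. An occurring
string $Y\in\Sigma^*$ with $1\le|Y|\le\lambda$ is a \emph{key} if
$I(Y)\ne I(Y^-)$.

There are fewer than $2ndb$ keys. To see this, suppose that two distinct keys
$Y,Y'$ have the same interval, and that the lowest nonzero digits of their
lengths have the same value and the same position $j$. One of them, say $Y$, is
a prefix of the other. Their lengths are congruent modulo $b^{j+1}$, so
$|Y|\le|Y'|-b^{j+1}<|(Y')^-|$. Hence
$I(Y')\subseteq I((Y')^-)\subseteq I(Y)=I(Y')$, and $Y'$ is not a key, a
contradiction. So every interval belongs to at most $db$ keys. Any two
intervals are nested or disjoint, and thus there are fewer than $2n$ nonempty
ones.

Let $e(Y)$ be the length of the longest common prefix of the suffixes in
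$I(Y)$, capped at $\lambda$. For every key $Y$, a retrieval table stores under
$h(Y)$ the length of the head of $Y$, its offset, and $e(Y)$. This takes
$O(ndb\log\log n)$ bits.

To answer a query, let $X_j$ be the prefix of $X$ of length
$b^j\lfloor|X|/b^j\rfloor$. Then $X_d$ is empty and $X_0=X$. Start with
$Y=X_d$, for which $e(Y)=0$. For $j=d-1,\ldots,0$ do the following: if
$|X_j|>e(Y)$, set $Y=X_j$ and read its record from the table.

Suppose that $X$ occurs. We claim that only keys are looked up and that
$I(Y)=I(X_j)$ after step $j$. By induction, $I(Y)=I(X_{j+1})$ before the step.
If $|X_j|\le e(Y)$, then all suffixes in $I(Y)$ agree on their first $|X_j|$
symbols and one of them begins with $X_j$, so $I(X_j)=I(Y)$. If $|X_j|>e(Y)$,
then $I(X_j)\ne I(X_{j+1})$. In this case $X_j\neq X_{j+1}$, so $X_{j+1}=X_j^-$
and $X_j$ is a key. This proves the claim. At the end $Y$ is a nonempty prefix
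of $X$, and its record and one look-up in $\cZ$ give $i=\min I(Y)=\min I(X)$.

Finally we test whether $i\in I(X)$. If $X$ does not occur, then this test
fails, or an earlier step meets a missing entry or a value out of range. In
either case we answer that $X$ does not occur.

(b) Find the longest prefix $Z$ of $X$ in $\cZ$ by binary search on its length.
If $Z=X$, we are done. If $Z\neq X$ is frequent, then $X$ does not occur.
Otherwise we search for $X$ by binary search among the fewer than $\tau$
suffixes in $I(Z)$. Each of the $O(\log\log n)$ comparisons needs one access to
$SA$ and a binary search, using fingerprints, for the first mismatch.
\end{proof}

\runin{Queries.}
Let $\tP$ be short. By Lemma~\ref{lem:csa} we find an occurrence, if there is
one, of $P_0$ and of each $aP_j$ with $a\in\Sigma$ and $1\le j\le g$. This takes
$O(m+g\,\tsa)$ time. For $j=1,\ldots,g$ we apply Lemma~\ref{lem:concat} to every
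occurring instance $A$ of $P_0\phi\cdots\phi P_{j-1}$ and every occurring
$B=aP_j$. If $AB$ occurs, one access to $SA$ gives an occurrence for the next
round. There are at most $\sum_{j\le g}\sigma^j\le2\sigma^g$ applications. For
every occurring instance $X$ of $\tP$ we then know $i=\min I(X)$. We report
$SA[i],SA[i+1],\ldots$ until the test for membership in $I(X)$ fails.

\begin{lemma}
\label{lem:short}
A short pattern can be answered in $O(m+\sigma^g\,t+\occ\cdot\tsa)$ time, where
$t$ is the time bound of Lemma~\ref{lem:concat}. \qed
\end{lemma}

\section{Extension Queries for Marked Strings}
\label{sec:marked}
In this section we mark some of the long substrings of $T$. We show that all
but at most one of the one-letter extensions of a long string are marked, and
that a marked string can be extended by any further string in constant time.
Both counting arguments use one fact: a non-increasing sequence of numbers in
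$[1,n]$ can be halved at most $\log n$ times.

\runin{Marked Strings.}
For $k\ge0$, let $Q_k$ be the set of positions $q$ with $k<q<n$ and
\[
f(T[q-k..q])\le\tfrac12\,f(T[q-k..q-1]).
\]
For a fixed starting position $x=q-k$, the frequencies of the prefixes of
$T[x..n]$ do not increase, so this inequality holds for at most $\log n$ values
of $k$. Hence $\sum_k|Q_k|\le n\log n$. By averaging, there is a residue
$r\in[0,s^2)$ with
\begin{equation}
\label{eq:sparse}
\sum_{k\equiv r\ (\mathrm{mod}\ s^2)}|Q_k|\le\frac{n\log n}{s^2}.
\end{equation}
For $\ell\ge s^2$, let $k(\ell)$ be the largest $k<\ell$ with
$k\equiv r\pmod{s^2}$. An occurring string $W\in\Sigma^*$ of length
$\ell\ge s^2$ is \emph{marked} if its occurrences end at positions of
$Q_{k(\ell)}$. The condition depends only on the last $k(\ell)+1\le\ell$ letters
of $W$, so it holds for all occurrences of $W$ or for none.

\begin{lemma}
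\label{lem:one}
If $U\in\Sigma^*$ and $|U|+1\ge s^2$, then at most one of the occurring strings
$Ua$, $a\in\Sigma$, is unmarked.
\end{lemma}
\begin{proof}
Let $Y$ consist of the last $k(|U|+1)$ letters of $U$. If $Ua$ is unmarked, then
$f(Ya)>f(Y)/2$. This is possible for only one letter $a$.
\end{proof}

\runin{Data Structure.}
Fix $k\equiv r\pmod{s^2}$. For each length $\ell\in(k,k+s^2]$, partition $Q_k$
into \emph{$\ell$-classes}. Two positions are in the same class if the same
string of length $\ell$ ends at both; a position $q<\ell$ forms a class by
itself. The partition gets finer as $\ell$ grows. The end positions of a marked
string $W$ of length $\ell$ form one $\ell$-class, which we denote by $E(W)$.

Storing all classes would take $s^2$ entries per position and cancel the gain
in~\eqref{eq:sparse}. Instead we cut $(k,k+s^2]$ into $s$ \emph{blocks} of $s$
consecutive lengths, and write $\ell^+$ for the largest length in the block of
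$\ell$. For an $\ell$-class $E$, choose a largest $\ell^+$-class contained in
$E$ and call it the \emph{core} of $E$. The other elements of $E$ form its
\emph{rest}. We store only
\begin{enumerate}
\item the $\ell^+$-classes, for each of the $s$ blocks, and
\item the nonempty rests, for each of the $s^2$ lengths.
\end{enumerate}

A position $q\in Q_k$ belongs to $s$ sets of the first kind. Suppose that $q$
lies in the rest of its $\ell$-class $E$. Then the $\ell^+$-class of $q$ is a
subset of $E$ that is disjoint from the core and no larger than the core. Its
size is thus at most $|E|/2$, so the class of $q$ is halved within the block of
$\ell$. This happens in at most $\log n$ blocks. Therefore $q$ belongs to at
most $s\log n$ sets of the second kind. By~\eqref{eq:sparse}, the total size of
the stored sets, over all $k$, is at most
\[
s(1+\log n)\cdot\frac{n\log n}{s^2}=O\!\left(\frac{n}{\log^2n}\right).
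\]

Each stored set is kept in the structure of Lemma~\ref{lem:range}, where a
position $q$ is represented by the integer $SA^{-1}[q+1]$ with label $q$. Two
dictionaries give access to these structures. The first maps $(q,\ell^+)$ to
the $\ell^+$-class of $q$, for every $q\in Q_k$ and every block of
$(k,k+s^2]$; note that $\ell^+$ determines $k$. The second maps
$(\min I(W),|W|)$ to the core and the rest of $E(W)$, for every marked $W$ whose
rest is nonempty. The number of entries is at most the total size of the stored
sets. Altogether we use $O(n)$ bits.

\runin{Queries.}
Suppose that an occurring string $W$ is given by $I(W)$ and its length
$\ell\ge s^2$. One of its occurrences ends at $q=SA[\min I(W)]+\ell-1$, and $W$
is marked exactly when $(q,\ell^+)$ is in the first dictionary. Let $W$ be
marked. If $(\min I(W),\ell)$ is in the second dictionary, we obtain the core and
the rest of $E(W)$. Otherwise the rest is empty, and $E(W)$ is the
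$\ell^+$-class of $q$, which we have already found. In both cases $E(W)$ is the
disjoint union of at most two stored sets.

For any $V\in\Sigma^*$, the string $WV$ occurs at position $q'-\ell+1$ if and
only if $q'\in E(W)$ and $SA^{-1}[q'+1]\in I(V)$. Hence at most two range
queries with the interval $I(V)$ report all occurrences of $WV$.

\begin{lemma}
\label{lem:extend}
There is a structure of $O(n)$ additional bits with the following property.
Given $|W|\ge s^2$ and $I(W)$ for an occurring string $W\in\Sigma^*$, it decides
in $O(\log n)$ time whether $W$ is marked. If so, then for each subsequently
given interval $I(V)$, $V\in\Sigma^*$, it reports the occurrences of $WV$ in
$O(1)$ time plus $O(1)$ time per occurrence. \qed
\end{lemma}

\section{Wildcard Queries for Long Patterns}
\label{sec:long}
{\bf Data Structure.}
We keep the structures of Lemmas~\ref{lem:csa} and~\ref{lem:extend} both for
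$T$ and for the reversed text $T[n-1]\cdots T[1]\$$.

\runin{Queries.}
Let $|\tP|>2s^2$. Choose a wildcard that has at most $g/2$ wildcards on either
side. Its position is at least $s^2$ when counted from the left end of $\tP$ or
when counted from the right end. By passing to the reversed pattern and text if
necessary, we may assume the former. Let it be the $\mu$-th wildcard, so that
$\mu-1\le g/2$ and $g-\mu\le g/2$.

We represent a string by its length and its interval, and we discard every
string that does not occur. After computing the intervals of all $P_j$ and of
all letters, we obtain all other intervals by merges.
\begin{enumerate}
\item Set $\cV_g=\{P_g\}$. For $j=g-1,\ldots,\mu$, compute
$\cV_j=\{P_jaV: a\in\Sigma,\ V\in\cV_{j+1}\}$. Thus $\cV_j$ consists of the
occurring instances of $P_j\phi\cdots\phi P_g$.
\item Set $\cU_0=\{P_0\}$. For $j=1,\ldots,g$, start with $\cU_j=\emptyset$ and
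consider every occurring $W=Ua$ with $U\in\cU_{j-1}$ and $a\in\Sigma$.
\begin{itemize}
\item If $j\ge\mu$ and $W$ is marked, use Lemma~\ref{lem:extend} to report the
occurrences of $WV$ for every $V\in\cV_j$.
\item Otherwise add $WP_j$ to $\cU_j$.
\end{itemize}
\item Report the occurrences of all strings in $\cU_g$ from the suffix array.
\end{enumerate}

Consider an occurring instance $X$ of $\tP$, and let $W_j$ be its prefix that
ends at the $j$-th wildcard. If $W_j$ is marked for some $j\ge\mu$, then $X$ is
reported in step~2, in the round of the smallest such $j$. Otherwise $X$
reaches $\cU_g$ and is reported in step~3. Hence every occurrence is reported
exactly once.

For the running time, note that $|\cV_j|\le\sigma^{g-\mu}\le\sigma^{g/2}$. For
$j<\mu$ we have $|\cU_j|\le\sigma^j\le\sigma^{g/2}$, and for $j\ge\mu$
Lemma~\ref{lem:one} gives $|\cU_j|\le|\cU_{j-1}|$. So we perform
$O(g\sigma^{g/2})=O(\sigma^{2g/3})$ merges and tests for markedness. Their cost
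is
\[
O(\sigma^{2g/3}\log^2n)=O(\sigma^g+\log^6n),
\]
as one sees by distinguishing whether $\sigma^{g/3}\ge\log^2n$. Since the
pattern is long, $\log^6n<m+g\le m+\sigma^g$. No string $W$ for which step~2
calls Lemma~\ref{lem:extend} to report is extended further. Therefore distinct
pairs $(W,V)$ give distinct instances $WV$ of $\tP$, and there are at most
$\sigma^g$ pairs. Each costs $O(1)$ time apart from its output. Step~3 costs
$O(\tsa)$ time per occurrence.

\begin{lemma}
\label{lem:long}
With $O(n)$ bits in addition to the structures of Lemma~\ref{lem:csa} for the
text and its reverse, a long pattern can be answered in
$O(m+\sigma^g+\occ\cdot\tsa)$ time. \qed
\end{lemma}

It remains to choose the parameters.

\begin{theorem}
\label{thm:main}
Let $\sigma\ge2$ and $\eps>0$ be constants. Every text of length $n$ over an
alphabet of size $\sigma$ has indexes that report all $\occ$ occurrences of any
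pattern with $m$ letters and $g$ wildcards within the following bounds:
\begin{enumerate}
\item[(a)] $O(n\log^{\eps}n)$ bits and $O(m+\sigma^g+\occ)$ time;
\item[(b)] $O(n(\log\log n)^2)$ bits and $O(m+(\sigma^g+\occ)\log\log n)$ time;
\item[(c)] $O(n)$ bits and $O(m+(\sigma^g+\occ)\log^{\eps}n)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\eps\le1$. Combine Lemmas~\ref{lem:short} and~\ref{lem:long},
with $\tsa$ taken from Lemma~\ref{lem:csa}(ii).

For (a), take $\tsa=O(1)$ and use Lemma~\ref{lem:concat}(a) with
$b=\lceil\log^{\eps/2}n\rceil$. Since $\lambda=O(\log^8n)$, we have $d=O(1)$.
Hence $t=O(1)$, and the retrieval table takes
$O(n\log^{\eps/2}n\log\log n)=O(n\log^{\eps}n)$ bits.

For (b), take $\tsa=O(\log\log n)$ and use Lemma~\ref{lem:concat}(a) with $b=2$.
Then $d$ and $t$ are $O(\log\log n)$, and the table takes
$O(n(\log\log n)^2)$ bits.

For (c), take $\tsa=O(\log^{\eps/2}n)$ and use Lemma~\ref{lem:concat}(b), which
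gives $t=O(\log^{\eps}n)$.
\end{proof}

\end{document}
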